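# Fully-Dynamic Vector Balancing with Square-Root Recourse against Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fully-dynamic vector balancing, an adaptive adversary inserts and deletes vectors in $\mathbb R^n$. The algorithm must keep their signed sum small while changing few signs. For vectors of length at most 1, Gupta, Gurunathan, Krishnaswamy, Kumar and Singla maintain discrepancy $O(\sqrt{\log n})$ over $T$ updates with amortized recourse $O(n\log T)$. They left open whether recourse $o(n)$ suffices even for polylogarithmic discrepancy.

We give a deterministic strategy with the same discrepancy and recourse $n^{1/2+\varepsilon}\operatorname{polylog}(nT)$, for every fixed $\varepsilon>0$. It maintains Banaszczyk's bound for every symmetric convex body of Gaussian measure at least $1/2$, and in this generality the exponent $1/2$ is optimal. The main tool is a diffusion in the cube whose output is subgaussian, concentrated, and stable under changes of the input. We bound recourse only, not running time.

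## 1 Introduction

Call a symmetric convex body $K\subset\mathbb R^n$ *large* if its standard Gaussian measure is at least $1/2$. Banaszczyk [Ban98] proved that any vectors of Euclidean length at most 1 have a signed sum in $5K$. A cube of side $O(\sqrt{\log n})$ is large, so this gives $\ell_\infty$-discrepancy $O(\sqrt{\log n})$ in the Komlós setting. We study the cost of maintaining such a signing in the model of Gupta et al. [GGKKS22].

**Problem** (Fully-Dynamic Vector Balancing). *The active set is initially empty. In each of $T$ updates, an adversary who sees the current signs inserts or deletes a vector. The algorithm then outputs signs $\sigma(a)\in\{\pm1\}$ for the active vectors. The discrepancy is the norm of $\sum_a\sigma(a)a$, and the amortized recourse is the number of sign changes divided by $T$.*

Let $N\le T$ be the largest number of simultaneously active vectors. The main theorem of [GGKKS22] has recourse $O(n\log N)$. Its discrepancy is $O(\sqrt{\log n})$ in the Komlós setting and $O(\sqrt n)$ for vectors in $[-1,1]^n$. The algorithm recomputes a path of linear-algebraic subproblems after each update and then rounds $n$ fractional variables afresh. Each of these steps can change $\Omega(n)$ signs. *Can the same discrepancy be maintained with recourse sublinear in $n$?*

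### 1.1 Our Results and Techniques

**Theorem 1.1 (Square-Root Recourse).** *Let $K$ be large and $0<\varepsilon\le1$. For vectors of Euclidean length at most 1, a deterministic algorithm maintains $\|\sum_a\sigma(a)a\|_K=O(1/\varepsilon)$ with amortized recourse $n^{1/2+\varepsilon}\log^{O(1)}(nN)$. In particular, it maintains $\ell_\infty$-discrepancy $O(\varepsilon^{-1}\sqrt{\log n})$ in the Komlós setting.*

*For vectors in $[-1,1]^n$, $\ell_\infty$-discrepancy $O(\sqrt n)$ can be maintained deterministically with amortized recourse $\sqrt n\log^{O(1)}(nN)$.*

The discrepancy does not depend on the horizon. Taking $\varepsilon=1/\log n$ gives Komlós discrepancy $O(\log^{3/2}n)$ with recourse $\sqrt n\log^{O(1)}(nN)$. The recourse improves on $O(n\log N)$ for all $N\le 2^{n^c}$, for an absolute $c>0$. Unlike the algorithm of [GGKKS22], ours is not claimed to be efficient.

**Theorem 1.2 (Lower Bounds).** *For every $\varepsilon>0$ there is $\delta>0$ such that the following hold against adaptive adversaries for all large $n$.*

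*(a) For some large $K$, keeping the signed sum of vectors of length at most 1 in $n^\delta K$ requires amortized recourse $n^{1/2-\varepsilon}$. This holds already for $T\le n^{O_\varepsilon(1)}$.*

*(b) Keeping the $\ell_\infty$-discrepancy of vectors in $\{\pm1\}^n$ below $n^{1-\varepsilon}$ requires amortized recourse $n^\delta$. This holds for $N\le 2^n$.*

Part (a) shows that the exponent in Theorem 1.1 is optimal. Part (b) rules out polylogarithmic recourse independent of $N$, even for the cube.

The algorithm has three ingredients.

**Stable rounding.** We round a fractional signing by a diffusion. The number of fractional coordinates decays at rate about $1/2$. The weighted squared length of a perturbation grows at almost the same rate. These effects cancel in the $\ell_1$ distance, so deleting one of $m$ vectors changes only about $\sqrt m$ signs.

**Handling adaptivity.** The same estimate gives concentration for all Lipschitz functions. We can then take a union bound over the adversary's possible moves at each time scale.

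**Reducing the number of fractional coordinates.** To absorb $k$ deletions, we revise the diffusion only from the time when about $kn$ coordinates are still fractional. This costs about $k\sqrt n$, however many vectors are active.

### 1.2 Further Related Work

Guo, Fang and Lu [GFL26] proved the Komlós conjecture. Using their theorem in the last step of [GGKKS22] gives constant discrepancy with recourse $O(n\log N)$; see Akbas and Sra [AS26, Appendix A.2]. For graphs, Efron, Patel and Stein [EPS24] achieve discrepancy 3 with recourse $O(\log^2n)$.

Subgaussian signings are also produced by the Gram–Schmidt walk [BDGL19] and by a recent Ising model [GSZ26]. Our process uses the speed function of the Krivine diffusions of Eldan and Naor [EN19], with a linear correction in the spirit of the Gram–Schmidt walk. Eldan and Shamir [ES20] derived concentration on the cube from transportation estimates along a stochastic process.

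We handle insertions by the logarithmic method [BS80], with pruning and reinsertion as in the graph algorithm of [GGKKS22]. The determinant potential is familiar from online row sampling [CMP16], and nested checkpoints are standard in dynamic algorithms. Theorem 1.2(a) uses an idea of Méla [Mél82] and the gap between the exact and approximate factorization norms of Hamming distance [HHH23].

**Paper Outline.** Section 2 analyzes the diffusion. Section 3 turns stable distributions into deterministic strategies. Section 4 proves Theorem 1.1, Section 5 proves Theorem 1.2, and Section 6 lists open problems.

## 2 A Stable Diffusion for Rounding

**Useful Notation.** The letters $c,C$ denote positive absolute constants. We assume that $N\ge n$ and that $N$ is large. We may also assume it is known, by doubling a guess and restarting. Put $L=\lceil\log_2N\rceil$ and $\zeta=1/(50L)$. The notation $\tilde O$ hides factors $L^{O(1)}$.

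Every large $K$ satisfies $\|v\|_K\le C\|v\|_2$. We use the following consequence of Talagrand's majorizing measure theorem; see [DGLN16].

**Fact 2.1.** *If $K$ is large and $\mathbb Ee^{\langle u,Y\rangle}\le e^{s^2\|u\|^2}$ for all $u$, then $\mathbb E\|Y\|_K\le Cs$.*

### 2.1 The Process

For real $y$ define
$$\varphi(y)=\sqrt{2/\pi}\,e^{-y^2/2},\quad p(y)=\int_0^y\varphi,\quad w=1-p^2,\quad \omega=w/\varphi,\quad \langle y\rangle=\sqrt{1+y^2}.$$
The function $\omega$ is even, and $\omega=(1+p)\int_0^\infty e^{-ys-s^2/2}ds$ for $y\ge0$. Hence
$$c\le\langle y\rangle\omega\le C,\qquad c\varphi^2\le w\le C\varphi. \tag{1}$$
Moreover $p,\varphi,w,\omega$ and $y\omega$ are bounded, as are all their derivatives.

A *state* $y\in\mathbb R^m$ represents the fractional signing $p=(p(y_i))_i$. Its *mass* is $\mu(y)=\sum_i\varphi(y_i)$. By (1), $\|p-\operatorname{sign}y\|_1\le C\mu(y)$. Let $\Phi,W,\Omega$ be the diagonal matrices with entries $\varphi(y_i),w(y_i),\omega(y_i)$.

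Let $\beta>0$ be at most a small absolute constant. A *$\beta$-instance* is a triple $(y,A,R)$, where $R\succ0$ and the columns of $A\in\mathbb R^{n\times m}$ satisfy $a_i^\top R^{-1}a_i\le\beta^2$. Put
$$H=R+AWA^\top,\qquad M=I-\Omega A^\top H^{-1}A\Phi,\qquad \gamma_i=(MM^\top)_{ii}.$$
Starting from $y$, and with $B$ a standard Brownian motion, run
$$dy_i=(M\,dB)_i+\tfrac12\gamma_iy_i\,dt.$$
The quantity $\gamma_i-1$ carries a factor $\omega_i$, so the coefficients have bounded derivatives of all orders. By standard theory the solution is unique and differentiable in mean square with respect to the instance. The derivative has all moments.

From (1) and the definition of $H$,
$$\|W^{1/2}A^\top H^{-1/2}\|\le1,\qquad \|H^{-1/2}A\Phi\|\le C,\qquad \|H^{-1/2}a_i\|\le\beta. \tag{2}$$
It follows that $|\gamma_i-1|\le C\beta^2\le\beta$ and $\Phi MM^\top\Phi\preceq CW$. Writing $d\theta=H^{-1}A\Phi\,dB$, Itô's formula gives
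$$dp=\Phi M\,dB=\Phi\,dB-WA^\top d\theta,\qquad A\,dp=R\,d\theta,\qquad d\varphi_i=-\tfrac12\gamma_i\varphi_i\,dt-y_i\,dp_i. \tag{3}$$
In particular $p$ is a martingale, and
$$\mathbb E\mu(y_t)\le e^{-(1-\beta)t/2}\mu(y_0). \tag{4}$$

### 2.2 Discrepancy

**Lemma 2.2.** *For all $u$ and $t$, $\ \mathbb E\exp\langle u,A(p_t-p_0)\rangle\le\exp(u^\top Ru)$.*

*Proof.* With $z=A^\top v$, define
$$F(p,v)=\langle u,Ap\rangle+\sum_i\big[\log(\cosh z_i+p_i\sinh z_i)-p_iz_i\big]+\tfrac12(u-v)^\top R(u-v),$$
and let $\Xi(p)=\min_vF(p,v)$. Each bracket is nonnegative by Jensen's inequality and vanishes at $v=0$. Thus
$$\langle u,Ap\rangle\le\Xi(p)\le\langle u,Ap\rangle+\tfrac12u^\top Ru. \tag{5}$$

The function $F$ is strongly convex in $v$, so $\Xi$ is smooth. Let $\eta_i=\sinh z_i/(\cosh z_i+p_i\sinh z_i)$ at the minimizer. Stationarity in $v$ reads $R(u-v)=AW\eta$. Also,
$$\nabla\Xi=A^\top(u-v)+\eta,\qquad \nabla^2\Xi\preceq\nabla_p^2F=-\operatorname{diag}(\eta_i^2).$$
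By (3), the martingale part of $d\Xi$ is
$$(u-v)^\top R\,d\theta+\eta^\top\Phi\,dB-\eta^\top WA^\top d\theta=\eta^\top\Phi\,dB.$$
The drift is at most $-\frac12\sum_i\gamma_i\eta_i^2\varphi_i^2\le-\frac14\|\Phi\eta\|^2$. Hence $e^{\Xi/2}$ is a supermartingale. Apply (5) and replace $u$ by $2u$. ∎

### 2.3 Stability and Concentration

For a tangent vector $\delta$ at $y$, put $Q(y,\delta)=\sum_i\langle y_i\rangle\varphi_i\delta_i^2$. For $\rho\ge0$, let $d_\rho$ be the path metric in which $\delta$ has length $\sqrt{(\mu(y)+\rho)Q(y,\delta)}$. By Cauchy–Schwarz,
$$\|p(y)-p(y')\|_1\le d_\rho(y,y'). \tag{6}$$

Let $\mathcal W$ denote the 1-Wasserstein distance. Call a probability measure $\nu$ *$s$-concentrated* if there is a measure $\tilde\nu\le\nu$ of total weight at least $1-\zeta$ such that
$$\tilde\nu\big(|f-\mathbb E_\nu f|\ge s\sqrt z\big)\le2e^{-z}\qquad\text{for all 1-Lipschitz } f \text{ and all } z>0.$$

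**Lemma 2.3.** *Fix $t_*,\rho\ge0$ and let $\kappa=C\beta^{-1/2}e^{C\beta t_*}$. Let $\nu(y,A,R)$ be the law of the state at time $t_*$. The following hold in the metric $d_\rho$.*

*(a) Along a piecewise smooth path of $\beta$-instances, put $\iota=\|R^{-1/2}\dot A\|_F+\|R^{-1/2}\dot RR^{-1/2}\|_F$. The laws at the two ends satisfy*
$$\mathcal W\le\kappa\int\sqrt{\big(\mu(y)+\rho e^{t_*/2}\big)\big(Q(y,\dot y)+\iota^2\big)}.$$

*(b) The law $\nu(y,A,R)$ is $C\kappa\sqrt{L(\mu(y)+\rho e^{t_*/2})}$-concentrated.*

*Proof.* (a) Drive all instances on the path by the same Brownian motion. A dot denotes the total derivative along the path. Let $\delta=\dot y_t$ and $\chi_i=(M\dot M^\top)_{ii}$. Then
$$d\delta_i=(\dot M\,dB)_i+(\tfrac12\gamma_i\delta_i+y_i\chi_i)\,dt.$$
Put $\psi(y)=1+\beta\langle y\rangle$, $G=\operatorname{diag}(\varphi_i\psi_i)$ and $\tilde Q=\delta^\top G\delta$. Then $\beta Q\le\tilde Q\le2Q$. By Itô's formula, the drift of $\varphi_i\psi_i\delta_i^2$ is
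$$\tfrac12\gamma_i\varphi_i\delta_i^2(\psi_i+\psi_i''-y_i\psi_i')+2\varphi_i\psi_i'\chi_i\delta_i+\varphi_i\psi_i\|\dot M_i\|^2,$$
where $\dot M_i$ is the $i$th row. We have $\psi''\le\beta$, $|\psi'|\le\beta$, $y\psi'\ge0$ and $|\chi_i|\le2\|\dot M_i\|$. So the drift of $\tilde Q$ is at most
$$(\tfrac12+C\beta)\tilde Q+C\|G^{1/2}\dot M\|_F^2.$$

Let $U=G^{1/2}\Omega A^\top H^{-1/2}$ and $V=H^{-1/2}A\Phi$. Since $\langle y\rangle\varphi\omega^2\le Cw$, (2) gives $\|U\|,\|V\|\le C$. Differentiating $M$ gives
$$G^{1/2}\dot M=-G^{1/2}(\dot\Omega A^\top+\Omega\dot A^\top)H^{-1/2}V-UH^{-1/2}(A\dot\Phi+\dot A\Phi)+UH^{-1/2}\dot HH^{-1/2}V,$$
where $\dot H=\dot R+\dot AWA^\top+AW\dot A^\top+A\dot WA^\top$. We bound the squared Frobenius norms using (2).

- Each term containing $\dot A$ or $\dot R$ contributes at most $C\iota^2$.
- The terms containing $\dot\Omega$ and $\dot\Phi$ contribute at most $C\beta^2\tilde Q$, because $|\omega'|\le C$ and $y^2\varphi^2\le C\varphi$.
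- The term containing $\dot W$ contributes at most $C\|H^{-1/2}A\dot WW^{-1/2}\|_F^2\le C\beta^2\sum_i\varphi_i\delta_i^2/\omega_i\le C\beta\tilde Q$.

Grönwall's inequality now yields
$$\mathbb EQ(y_t,\delta_t)\le C\beta^{-1}e^{(1/2+C\beta)t}\big(Q(y_0,\delta_0)+\iota^2\big).$$
The expected length of $\delta_{t_*}$ is at most $\sqrt{(\mathbb E\mu+\rho)\,\mathbb EQ}$. Apply (4) and integrate along the path.

(b) By mollification we may take $f$ smooth. Let $g(t,y)=\mathbb E[f(y_{t_*})\mid y_t=y]$. Part (a) gives
$$\langle\nabla g,\delta\rangle^2\le\kappa^2\big(\mu(y)+\rho e^{(t_*-t)/2}\big)Q(y,\delta).$$
By (1) and (2), $Q(y,Mv)\le C\|v\|^2$. Hence the martingale $g(t,y_t)$ has quadratic variation at most $C\kappa^2Z$, where
$$Z=\int_0^{t_*}\big(\mu(y_t)+\rho e^{(t_*-t)/2}\big)dt.$$
By (4) and Markov's inequality, $Z\le3(\mu(y_0)+\rho e^{t_*/2})/\zeta$ with probability at least $1-\zeta$. This event does not depend on $f$. Restrict to it and apply the exponential martingale inequality. ∎

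## 3 From Stable Distributions to Deterministic Strategies

Let $J=L+1$. A *scenario tree* is a finite rooted tree of possible update histories, with the following data.

- Each node has an integer clock $|v|<2^J$. The clock is zero at the root and strictly increases along edges.
- For $k\ge1$, each $v$ has at most $N^{Ck}$ descendants $v'$ with $|v'|-|v|\le k$.
- Edges have nonnegative lengths, and $\ell(v,v')$ denotes the length of a path.

Each node has a Borel target set $P_0(v)$ in a fixed metric space. It also has families $\mathcal N_0(v),\dots,\mathcal N_J(v)$ of probability measures on that space. Given $r>0$, call $\nu$ *$j$-ready at $v$* if it is $r2^{j/2}$-concentrated and dominates $1-\zeta$ times a mixture of members of $\mathcal N_j(v)$.

**Lemma 3.1 (Selection).** *Suppose that $\mathcal N_J(\mathrm{root})\ne\varnothing$ and that the following hold.*

1. *Every $\nu\in\mathcal N_0(v)$ has $\nu(P_0(v))\ge3/4$.*
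2. *Every $\nu\in\mathcal N_{j+1}(v)$ is $j$-ready at $v$.*
3. *For every such $\nu$ and every descendant $v'$ with $|v'|-|v|\le2^{j+1}$, some $\nu'$ that is $j$-ready at $v'$ has $\mathcal W(\nu,\nu')\le\ell(v,v')+r2^j$.*

*Then one can choose points $z_v\in P_0(v)$ whose total movement from the root to any node $v$ is $\tilde O(\ell(\mathrm{root},v)+r|v|)$.*

*Proof.* Let $r'=C'r\sqrt L$ for a large constant $C'$. Define $P_{j+1}(v)$ to be the set of $z\in P_j(v)$ such that
$$d(z,P_j(v'))<\ell(v,v')+r'2^j$$
for every descendant $v'$ with $|v'|-|v|\le2^{j+1}$.

We show by induction that $\nu(P_j(v))\ge\frac34-3j\zeta$ for all $\nu\in\mathcal N_j(v)$. If this holds for $j$, then a measure that is $j$-ready at a node gives its set $P_j$ weight at least $\frac34-(3j+1)\zeta\ge\frac12+\zeta$.

Take $\nu\in\mathcal N_{j+1}(v)$, and take $v',\nu'$ as in condition 3. The function $f=d(\cdot,P_j(v'))$ vanishes with $\nu'$-probability at least $\frac12+\zeta$. Concentration therefore gives $\mathbb E_{\nu'}f\le2r2^{j/2}$, and so $\mathbb E_\nu f\le\ell(v,v')+3r2^j$. Now apply the concentration of $\nu$, with a union bound over the $N^{O(2^j)}$ choices of $v'$. This gives $\nu(P_{j+1}(v))\ge\nu(P_j(v))-2\zeta$, which completes the induction. In particular $P_J(\mathrm{root})$ is nonempty.

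The strategy keeps checkpoints $(v^i,z^i)$ with $z^i\in P_i(v^i)$, for $0\le i\le J$. Initially they all consist of the root and one point of $P_J(\mathrm{root})$. On reaching a node $v$, it does the following.

1. Find the largest $j$ with $|v|-|v^j|\ge2^j$. Note that $0\le j<J$.
2. Choose $z\in P_j(v)$ within distance $\ell(v^{j+1},v)+r'2^j$ of $z^{j+1}$.
3. Reset checkpoints $0,\dots,j$ to $(v,z)$ and output $z$.

At all times $d(z^i,z^{i+1})\le\ell(v^{i+1},v^i)+r'2^i$. So a level-$j$ move displaces the output by at most $2\ell(v^{j+1},v)+3r'2^j$. Level-$j$ moves are at least $2^j$ ticks apart. At most one occurs between consecutive resets of checkpoint $j+1$, so the paths from $v^{j+1}$ to $v$ are edge-disjoint. Summing over $j$ proves the lemma. ∎

## 4 Fully-Dynamic Vector Balancing

We apply Lemma 3.1 twice. The first application maintains a fractional signing of mass $\tilde O(n)$ and negligible discrepancy. The second rounds it. A removed vector keeps its coordinate in the state, and its column becomes zero.

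### 4.1 Deletions from a Spread Set

Set $n'=40nL^2$, $h_0=L^{15}$ and $\mu_0=C_1n'L^2h_0$, where $C_1$ is a large constant. Let $\mu_0/3<m\le2^L$ and $\tau=n'/m$. Call a set $X$ of at most $3m$ vectors in the unit ball *spread* if $\Sigma_X=\sum_{a\in X}aa^\top$ satisfies
$$\Sigma_X\succeq N^{-4}I,\qquad a^\top\Sigma_X^{-1}a\le\tau\quad\text{for all }a\in X.$$

**Proposition 4.1.** *Suppose at most $m$ vectors are removed from a spread set in adaptive batches, each leaving a spread set. One can deterministically maintain a state with $\mu(y)\le\mu_0$ and $\|Ap\|_K\le L^{-3}$, with amortized $d_{\mu_0}$-movement $\tilde O(\sqrt n)$ per removed vector.*

*Proof.* The scenario tree consists of the decreasing chains of spread sets. The clock counts removed vectors, and all edge lengths are zero. The target is the set of states in the statement. Put
$$\beta=1/L,\quad t_0=2\ln2,\quad \xi=1+10/L,\quad h_j=h_0(2\xi)^j,\quad \mu_j=\mu_0(2/\xi)^j.$$
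Let $j^*$ be the largest $j$ with $h_j\le1/(3L^2\tau)$. For large $C_1$ we have $0\le j^*\le L$ and $3m\le\mu_{j^*}$.

Let $A=A_X$ be the matrix of the current set. For $j\le j^*$, call a $\beta$-instance $(y,A,R)$ with $R\preceq2L^2I$ *$j$-good* if

- (G1) $A\Phi A^\top\succeq h_jR$;
- (G2) $\mu(y)\le\mu_j$;
- (G3) $\|Ap\|_K\le(j^*-j)L^{-4}$.

It is *nearly $j$-good* if the same holds with $(1-1/L)h_j$ in (G1) and $(1+1/L)\mu_j$ in (G2).

Define $R_X=2L^2(I+\Sigma_X^{-1}/\tau)^{-1}$. Spreadness gives $a^\top R_X^{-1}a\le\beta^2$ for $a\in X$. Also $R_X\preceq2L^2\tau\Sigma_X$. Hence $(0,A_X,R_X)$ is $j^*$-good.

Since there are at most $6N$ coordinates, every state satisfies
$$\sum_{i:|y_i|>L}|y_i|\varphi_i\le1. \tag{7}$$

**Claim 4.2.** *Let $j<j^*$. Started from a nearly $(j+1)$-good instance, the diffusion is $j$-good at time $t_0$ with probability at least $1-\zeta$.*

*Proof.* Take vectors $b_i$ in dimension at most $n$ with $\|b_i\|^2\le1/h_0$. Put $S_t=\sum_i\varphi_ib_ib_i^\top$, and suppose $S_0\preceq I$. We first show that, with probability at least $1-1/N$,
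$$\|e^{t/2}S_t-S_0\|<3/L\qquad\text{for all }t\le t_0. \tag{8}$$
Stop at the first violation. By (3), $e^{t/2}S_t-S_0$ is a drift of norm at most $\beta t_0<2/L$ plus the martingale $-\int_0^te^{s/2}\sum_iy_ib_ib_i^\top dp_i$. Using $\Phi MM^\top\Phi\preceq CW$, (1) and (7), its matrix quadratic variation grows at rate at most
$$C\sum_iy_i^2w_i\|b_i\|^2b_ib_i^\top\preceq(CL/h_0)I.$$
The matrix Freedman inequality [Tro11, BGM18] says that a continuous symmetric martingale in dimension $n$, started at zero and with quadratic variation at most $vI$, reaches norm $a$ with probability at most $2ne^{-ca^2/v}$. Taking $a=1/L$ proves (8).

Apply (8) with $b_i=(A\Phi A^\top)^{-1/2}a_i$, evaluated at time zero. This shows that $A\Phi A^\top\succeq h_jR$ throughout $[0,t_0]$, which gives (G1). Applying it to the scalars $b_i=((1+1/L)\mu_{j+1})^{-1/2}$ gives (G2).

By (1) and (7), $A\Phi A^\top\preceq CLH$. As long as $A\Phi A^\top\succeq h_0R$, the covariance rate of $A\,dp$ is therefore at most
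$$CRH^{-1}R\preceq(CL/h_0)R\preceq CL^{-12}I.$$
By Fact 2.1, the stopped increment of $Ap$ has expected $K$-norm $O(L^{-6})$. So (G3) fails with probability $O(L^{-2})$. ∎

**Claim 4.3.** *Let $(y,A_X,R)$ be $(j+1)$-good, and let $X'\subseteq X$ have $|X\setminus X'|\le k=2^{j+1}$. Then a path of two unit-time pieces leads to a nearly $(j+1)$-good instance $(y',A_{X'},R)$. Along it, $\mu\le2\mu_{j+1}$ and $Q+\iota^2\le CLk$.*

*Proof.* Let $E=\{i\in X':|y_i|\le L\}$, and set
$$S=\sum_{i\in E}\varphi_ia_ia_i^\top,\qquad z=\sum_{i\in X\setminus X'}p_ia_i,\qquad u_i=a_i^\top S^{-1}z.$$
We have $a_ia_i^\top\preceq R$ and $h_{j+1}\ge kh_0$. With (7), this gives
$$S\succeq(h_{j+1}-k-1)R\succeq(1-2/h_0)h_{j+1}R.$$
Since $\|R^{-1/2}z\|\le k$, it follows that $|u_i|\le2/h_0$ and $\sum_{i\in E}\varphi_iu_i^2=z^\top S^{-1}z\le k$.

First, for $i\in E$, move $p_i$ linearly to $p_i+\varphi_iu_i$. Within distance $4/h_0$ of $y_i$, the function $\varphi$ changes by a factor $1\pm O(L/h_0)$. So $y_i$ stays in that interval and has speed at most $2|u_i|$. This gives $Q\le CLk$.

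Second, scale the removed columns linearly to zero. Here $\iota^2\le k$. At the end $A_{X'}p'=A_Xp$, and the relaxed forms of (G1) and (G2) hold. ∎

We now apply Lemma 3.1 in the metric $d_{\mu_0}$, with $r=CL^2\sqrt{\mu_0}$. For $j\le j^*$, let $\mathcal N_j$ consist of the laws at time $jt_0$ started from $j$-good instances. For $j>j^*$, let it contain only the law at time $j^*t_0$ started from $(0,A_X,R_X)$. Condition 1 is immediate. In Lemma 2.3 we have $\kappa=O(\sqrt L)$ and $\rho e^{t_*/2}\le\mu_02^j$ at level $j$.

Suppose $j<j^*$. Claim 4.2, the Markov property and Lemma 2.3(b) show that every nearly $(j+1)$-good instance gives a $j$-ready law at time $(j+1)t_0$. This proves condition 2. Claim 4.3 and Lemma 2.3(a) prove condition 3.

Suppose $j\ge j^*$. Then $\mathcal N_{j+1}\subseteq\mathcal N_j$, and condition 2 follows from Lemma 2.3(b). For condition 3, join $(0,A_X,R_X)$ to $(0,A_{X'},R_{X'})$ as follows. First scale the at most $k=2^{j+1}$ removed columns to zero. Then follow
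$$R_\alpha=R_X^{1/2}D^\alpha R_X^{1/2}\quad(0\le\alpha\le1),\qquad D=R_X^{-1/2}R_{X'}R_X^{-1/2}\preceq I.$$
These are $\beta$-instances because $R_\alpha\succeq R_{X'}$. The matrix $D-I$ has rank at most $k$, and $D\succeq N^{-O(1)}I$. Hence $\iota=\|\log D\|_F\le CL\sqrt k$, and Lemma 2.3(a) bounds the distance by $r2^j$. Lemma 3.1 now proves the proposition. ∎

### 4.2 Dealing with Insertions

Keep buckets $X_0,\dots,X_L$, where $X_i$ holds at most $m=2^i$ real vectors. If $3m\le\mu_0$, the bucket has state $y=0$.

Otherwise, add $\lceil m/n\rceil$ dummy copies of each vector $N^{-2}e_l$, for $l\le n$. When the bucket is built, and after each deletion from it, repeatedly *prune* any vector with $a^\top\Sigma^{-1}a>\tau$. Dummies are never pruned. The remaining set is spread, and Proposition 4.1 maintains its state. Pruned vectors are later inserted again.

To insert a vector, find the least $i$ such that it fits in bucket $i$ together with all real vectors of $X_0,\dots,X_i$. Move these vectors to bucket $i$ and rebuild it.

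**Lemma 4.4.** *Over $T$ updates there are at most $2T$ insertions into the buckets and at most $T$ prunings. The rebuilt buckets have total capacity $O(LT)$.*

*Proof.* Suppose $I$ insertions have occurred so far. A rebuild of bucket $i$ receives at least $2^{i-1}$ vectors that are new or come from lower buckets. So it happens at most $2I/2^i$ times.

Between rebuilds, $\ln\det\Sigma$ only decreases, within an interval of length $5nL$. Each pruning lowers it by at least $n'/2^i$. The total number of prunings is thus at most $(L+1)\cdot2I\cdot5nL/n'\le I/2$. Hence $I\le T+I/2$ at every moment, which also shows that reinsertion terminates. ∎

Concatenating the buckets gives a state with
$$\mu(y)\le\bar\mu:=2L\mu_0=\tilde O(n),\qquad\|Ap\|_K\le2L^{-2}. \tag{9}$$
By (6), Proposition 4.1 and Lemma 4.4, the total $\ell_1$-movement of $p$ is $\tilde O(\sqrt n\,T)$. The dummies have total length $O(1/N)$, so they can be omitted from the output.

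### 4.3 Putting Everything Together

*Proof of Theorem 1.1.* We may assume $\varepsilon\ge1/L$.

New and pruned vectors wait in a buffer. We re-sign the buffer after every update using Banaszczyk's theorem. When it exceeds $\sqrt n$ vectors, we insert its contents into the buckets until it is empty, and begin a new *epoch*. There are $O(T/\sqrt n)$ such restarts.

Within an epoch, the buckets are determined by the sequence of adversarial deletions from them. These sequences form a scenario tree, with the number of deletions as the clock. Each node $v$ has a concatenated state $y^v$ and a matrix $A^v$, on a common index set.

Take $\beta=c\varepsilon$ and $t_*=3\ln(12\bar\mu)$. Let $\nu_v$ be the law at time $t_*$ started from $(y^v,A^v,\beta^{-2}I)$. We use the metric $d_0$. For small $c$, Lemma 2.3 holds with $\kappa=\tilde O(n^\varepsilon)$. Define
$$P_0(v)=\big\{y:\ \mu(y)\le1,\ \ \|A^vp(y)\|_K\le C/\beta,\ \ \|p(y)-p(y^v)\|_1\le C\bar\mu\big\}.$$
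By Markov's inequality, each condition fails under $\nu_v$ with probability at most $1/12$. For the first, use (4). For the second, use (9), Lemma 2.2 and Fact 2.1. For the third, note that a martingale in $[-1,1]$ satisfies $\mathbb E|p_t-p_0|\le2(1-|p_0|)$.

An edge of the tree removes some number $k$ of vectors from one bucket, and moves that bucket's state by some distance $\Delta$ in $d_{\mu_0}$. The other buckets have total mass at most $L\mu_0$. By Lemma 2.3(a), the two laws are within Wasserstein distance
$$\kappa\big(\sqrt L\,\Delta+\sqrt{\bar\mu k}\big).$$
Take this as the edge length. Lemma 3.1 then applies with $\mathcal N_j(v)=\{\nu_v\}$ for all $j$ and $r=C\kappa\sqrt{L\bar\mu}$.

Output the signs of the selected state $z_v$. They are within $\ell_1$-distance $O(1)$ of $p(z_v)$. Including the buffer, the discrepancy is $O(1/\varepsilon)$.

By (6), Lemma 3.1, Proposition 4.1 and Lemma 4.4, the total recourse within epochs is $\tilde O(n^{1/2+\varepsilon}T)$. At a restart, the old and new outputs are each within $O(\bar\mu)$ of their fractional signings. A restart therefore costs $O(\bar\mu)$, plus the movement of $p$, plus the number of buffered vectors. These costs sum to $\tilde O(\sqrt n\,T)$.

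For vectors in $[-1,1]^n$, scale by $1/\sqrt n$ and run only the buckets, with $K=C\sqrt L\,[-1,1]^n$. By (9), the unscaled fractional discrepancy is $O(\sqrt n)$. Every $\lceil\sqrt n\rceil$ updates, take a vertex of
$$\{z:\ \|z\|_\infty\le1,\ \ Az=Ap,\ \ \langle\operatorname{sign}p,z\rangle=\langle\operatorname{sign}p,p\rangle\}.$$
It is within $O(\bar\mu)$ of $p$ in $\ell_1$ and has at most $n+1$ fractional coordinates. Round these with error $O(\sqrt n)$ [Spe85, LSV86]. Between roundings, give new vectors sign $+1$ and change nothing else. This adds $O(\sqrt n)$ to the discrepancy, and the amortized recourse is $\tilde O(\sqrt n)$. ∎

## 5 Lower Bounds for Recourse

Both bounds use linear functionals that nearly isolate small sets of vectors.

**Lemma 5.1.** *Take vectors $(a_x)_{x\in X}$, a norm $\|\cdot\|$, and a family of pairs $(S,\theta)$ with $S\subseteq X$ and $|S|\le k$. Suppose that*
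$$|\langle\theta,a_x\rangle-\mathbf 1[x\in S]|\le\eta,\qquad|\langle\theta,v\rangle|\le\Gamma\|v\|\qquad\text{for all }x,v.$$
*Suppose also that every signing has a set $S$ with $|\sum_{x\in S}\sigma_x|\ge\Delta\ge4\eta k$. Then discrepancy $\Delta/(8\Gamma)$ requires amortized recourse $\Delta/(12\eta k)$ on a sequence of at most $3k|X|$ updates.*

*Proof.* Insert all vectors. Then, $|X|$ times, delete a currently unbalanced set $S$ and reinsert it. If $F$ signs outside $S$ change during the deletions, testing against $\theta$ gives $\Delta/4\ge\Delta-\eta k-2\eta F$. Hence $F\ge\Delta/(4\eta)$. ∎

### 5.1 General Convex Bodies

*Proof of Theorem 1.2(a).* Fix a large integer $u$. Set $s=uj$, $d=1600u^2j$, $k=\binom dj$ and $b=(2eu)^j$, where $j$ is maximal subject to $Cd4^s\le n$. Our sets are the Hamming spheres of radius $j$ in $\{0,1\}^d$.

The eigenvalues of their incidence matrix are the values of $f(z)=\sum_{|I|=j}\prod_{i\in I}z_i$ on $\{\pm1\}^d$. Bonami's inequality and Hölder's inequality give $\mathbb E|f|\ge3^{-j}\sqrt k\ge2^jb$. An $m\times m$ matrix has hereditary discrepancy at least $c/(m\log m)$ times its trace norm [MNT20]. So some $X\subseteq\{0,1\}^d$ has discrepancy at least $\Delta=c2^jb/d$ with respect to these spheres.

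A polynomial of degree $s$ that is bounded by 1 on $[-1,1]$ is bounded by $e^{s|z|}$ on $\mathbb C$, by Bernstein's ellipse inequality. Cauchy's estimate at radius $j/s$ bounds its $j$th coefficient by $(eu)^j$. After rescaling, Hahn–Banach gives a signed measure $\lambda$ on $[-\frac12,\frac12]$, of total variation at most $b$, with $\int t^l\,d\lambda=\mathbf 1[l=j]$ for $l\le s$. Its higher moments are at most $b2^{-s}$ in absolute value.

For $|t|\le1$, the kernel $t^{\operatorname{dist}(x,y)}$ is a Gram matrix of unit vectors. Integrate against $\lambda$ and apply the Johnson–Lindenstrauss lemma. This gives $a_x,\theta_y\in\mathbb R^n$ with $\|a_x\|_2\le1$, $\|\theta_y\|_2\le3b$ and
$$|\langle\theta_y,a_x\rangle-\mathbf 1[\operatorname{dist}(x,y)=j]|\le\eta:=2b2^{-s}.$$
With $\Gamma=Cb\sqrt d$, the body $K=\{v\in[-n,n]^n:|\langle\theta_y,v\rangle|\le\Gamma\ \forall y\}$ is large by a union bound.

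By Lemma 5.1, discrepancy $c2^j/d^{3/2}=n^{1/(2u)-o(1)}$ requires recourse at least $c2^s/k=n^{1/2-O((\log u)/u)-o(1)}$. The sequence has length $n^{O(u)}$. Choose $u$ large in terms of $\varepsilon$. ∎

### 5.2 The Cube

*Proof of Theorem 1.2(b).* Let $X=[s]^r$ with $s=r2^{2^r}+1$. Our sets are the boxes $S=S_1\times\dots\times S_r$ with $|S_l|=2$.

Every signing has a monochromatic box, by the argument of Erdős [Erd64]. Indeed, pick two random elements in each coordinate. By $r$ applications of Cauchy–Schwarz, all corners have the majority sign with probability at least $2^{-2^r}$. This exceeds the probability, at most $r/s$, that the box is degenerate. So we may take $\Delta=k=2^r$.

Fix a small $\alpha>0$. By [BCWZ99], some polynomial $\sum_{I\in\mathcal I}c_I\prod_{l\in I}z_l$, with $\mathcal I=\{I\subseteq[r]:|I|\le\alpha r\}$, approximates AND on $\{0,1\}^r$ to within $\eta/2$, where $\eta=2^{-c\alpha^2r}$. Möbius inversion gives $|c_I|\le2^{|I|+1}$.

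For each of the $n$ coordinates, independently choose a uniform $I\in\mathcal I$ and a uniform function $\chi:[s]^I\to\{\pm1\}$. In that coordinate, set
$$a_x=\chi(x_I),\qquad\theta_S=\frac{|\mathcal I|c_I}{n}\sum_{z\in\prod_{l\in I}S_l}\chi(z).$$
Every entry of $\theta_S$ is at most $\Gamma/n$ in absolute value, where $\Gamma=2|\mathcal I|4^{\alpha r}=2^{O(\alpha\log(1/\alpha))r}$. The mean of $\langle\theta_S,a_x\rangle$ is the polynomial evaluated at $(\mathbf 1[x_l\in S_l])_l$.

Apply Hoeffding's inequality, with a union bound over the at most $s^{3r}$ pairs $(S,x)$. The hypotheses of Lemma 5.1 then hold for $\ell_\infty$ once $n\ge C\Gamma^2\eta^{-2}r2^r$. Take $r$ maximal subject to this. Discrepancy $2^r/(8\Gamma)$ requires recourse $1/(12\eta)=n^{\Omega(\alpha^2)}$, and $2^r/(8\Gamma)\ge n^{1-\varepsilon}$ for small $\alpha$. ∎

## 6 Conclusions and Open Problems

For polynomial horizons, the recourse needed to maintain Banaszczyk's bound against an adaptive adversary has exponent exactly $1/2$. The matching lower bound uses a body other than the cube. In the Komlós setting we have not determined the optimal exponent, and we do not reach the constant discrepancy that is possible with recourse $O(n\log N)$.

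**Open Problem 6.1.** Can constant Komlós discrepancy be maintained with recourse $n^{1-c}\operatorname{polylog}T$?

**Open Problem 6.2.** Can Theorem 1.1 be achieved in polynomial time per update, or with constant $K$-discrepancy and no factor $n^\varepsilon$?
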